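\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
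\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}

\title[The optimal Bogomolov inequality]
{The Optimal Bogomolov Inequality for Coherent Sheaves and a Gap Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold with a Hodge-Riemann pair of $\ddbar$-closed forms, for instance any astheno-K\"ahler manifold. We prove a Bogomolov inequality for all torsion-free sheaves on $X$, with the best constant for the given pair and an exact remainder. In the setting of the recent inequality of C.~Zhang and X.~Zhang, our constant is strictly smaller than theirs unless the metric is K\"ahler with class in the real N\'eron-Severi space. We also show that rigidity persists near equality. If the defect of a reflexive sheaf is below a threshold independent of the rank, then the sheaf is locally free, its Harder-Narasimhan-Seshadri filtrations consist of subbundles, and the stable quotients are uniformly close to being projectively flat.
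\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\ge2$, and let $\omega$ be a Gauduchon metric, so that $\ddbar\omega^{n-1}=0$. Put $dV=\omega^n/n!$ and $V=\int_XdV$. Let $\Omega$ be a smooth real $(n-2,n-2)$-form. Following \cite{CW2,PRT}, we call $(\omega,\Omega)$ a \emph{Hodge-Riemann pair} if $\ddbar\Omega=0$ and, at every point,
\begin{equation}\label{HR}
 \alpha^2\wedge\Omega<0\quad\text{for all real $(1,1)$-covectors $\alpha\neq0$ with $\Lambda_\omega\alpha=0$.}
\end{equation}
If $\omega$ is also astheno-K\"ahler, one can take $\Omega=\omega^{n-2}/(n-2)!$. More generally, any astheno-K\"ahler metric $\omega_0$ gives a pair: take $\Omega=\omega_0^{n-2}/(n-2)!$, and let $\omega$ be a Gauduchon metric conformal to $\omega_0$ (\cite{Gau}).

All Chern classes are taken in real Bott-Chern cohomology (\cite{BSW}). For $\xi\in H^{1,1}_{\mathrm{BC}}(X,\mathbb R)$, write
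\[
 \deg\xi=\int_X\xi\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad q(\xi)=\int_X\xi^2\wedge\Omega ,
\]
and let $\widehat\xi$ be the unique representative of $\xi$ for which $\Lambda_\omega\widehat\xi$ is constant. For a torsion-free coherent sheaf $\cE$ of rank $r>0$, set $\xi_\cE=c_1(\cE)/r$, $\mu(\cE)=\deg\xi_\cE$ and
\[
 \mathcal D(\cE)=2c_2(\cE)-\frac{r-1}{r}c_1(\cE)^2,\qquad
 \Delta_\Omega(\cE)=\int_X\mathcal D(\cE)\wedge\Omega .
\]
By \cite{Bru}, $\cE$ has a Harder-Narasimhan filtration. Refining it gives a Harder-Narasimhan-Seshadri (HNS) filtration
\begin{equation}\label{HNS}
 0=\cS_0\subset\cS_1\subset\dots\subset\cS_l=\cE ,
\end{equation}
whose quotients $\cQ_j=\cS_j/\cS_{j-1}$ are torsion-free and stable, of ranks $r_j$ and slopes $\mu_1\ge\dots\ge\mu_l$. The number
\[
 \cI(\cE)=\sum_{j=1}^l r_j\bigl(\mu_j-\mu(\cE)\bigr)^2
\]
does not depend on the refinement, and it is zero exactly for semistable $\cE$.

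Bogomolov's inequality $\Delta_\Omega\geq0$ for semistable sheaves (\cite{Bog}) was extended to K\"ahler manifolds by Bando and Siu (\cite{BS}), and to certain Hodge-Riemann pairs on K\"ahler manifolds by Pavel, Ross and Toma (\cite{PRT}). For vector bundles over non-K\"ahler manifolds, see \cite{LYZ,NZ,PZZ,CW2}. Recently C.~Zhang and X.~Zhang (\cite{ZZ}) treated unstable vector bundles $E$. Assuming that $\omega$ is both Gauduchon and astheno-K\"ahler and that $\Omega=\omega^{n-2}/(n-2)!$, they proved
\begin{equation}\label{ZZ}
 \Delta_\Omega(E)\ge-\frac{n-1}{nV}\,\cI(E).
\end{equation}
They showed that, in case of equality, \eqref{HNS} consists of subbundles with projectively flat quotients. If $E$ is moreover unstable, they showed that $\omega$ is a multiple of a Hodge metric.

The coefficient in \eqref{ZZ} is attained on $\mathbb P^n$. We determine the best coefficient for each individual pair $(\omega,\Omega)$, and we allow arbitrary torsion-free sheaves. Let $N\subset H^{1,1}_{\mathrm{BC}}(X,\mathbb R)$ be the real span of the classes of holomorphic line bundles, and define
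\begin{equation}\label{kappa}
 \kappa=\sup\left\{\frac{q(c_1(L))}{(\deg c_1(L))^2}\ :\ L\in\operatorname{Pic}(X),\ \deg c_1(L)\ne0\right\}.
\end{equation}
We shall see that $\kappa$ is finite, and that exactly one class $\theta\in N$ of degree one satisfies $q(\theta)=\kappa$. If all line bundles have degree zero, then every torsion-free sheaf is semistable, and we put $\kappa=0$ and $\theta=0$. The \emph{defect} of $\cE$ is
\[
 \fD(\cE)=\Delta_\Omega(\cE)+\kappa\,\cI(\cE).
\]
Below, $\norm{\alpha}_\Omega^2=-\int_X\alpha^2\wedge\Omega$ for real primitive $(1,1)$-forms $\alpha$. This norm extends to curvature forms by means of the Hilbert-Schmidt norm, and $F^\perp$ denotes the trace-free part of $F$.

\begin{theorem}\label{thm1}
Let $(\omega,\Omega)$ be a Hodge-Riemann pair on $X$. Every torsion-free coherent sheaf $\cE$ satisfies
\begin{equation}\label{optimal}
 \Delta_\Omega(\cE)\ge-\kappa\,\cI(\cE).
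\end{equation}
If $X$ carries an unstable sheaf, then \eqref{optimal} fails for every smaller constant, even among vector bundles of rank two. More precisely,
\begin{equation}\label{identity}
 \fD(\cE)=\sum_{j=1}^l\left(\frac1{4\pi^2}\norm{F_j^\perp}_\Omega^2+2\int_{Y_j}\Omega+r_j\norm{\widehat\nu_j}_\Omega^2\right),
\end{equation}
and all terms on the right are nonnegative. Here $F_j$ is the curvature of the Hermitian-Einstein metric on $\cQ_j^{**}$, $Y_j$ is the codimension-two cycle of $\cQ_j^{**}/\cQ_j$, and $\nu_j=\xi_{\cQ_j}-\xi_\cE-(\mu_j-\mu(\cE))\theta$.
\end{theorem}

The two inequalities compare as follows.

\begin{proposition}\label{compare}
Suppose that $\Omega=\omega^{n-2}/(n-2)!$. If some line bundle has nonzero degree, then
\begin{equation}\label{kappa-formula}
 \kappa=\frac{n-1}{nV}-\Bigl\|\widehat\theta-\frac{\omega}{nV}\Bigr\|_{L^2}^2 .
\end{equation}
In all cases $\kappa\le\frac{n-1}{nV}$. Equality holds if and only if $d\omega=0$ and $[\omega]\in N$, and then $X$ is projective.
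\end{proposition}

\begin{remark}\label{examples}
Take $\Omega=\omega^{n-2}/(n-2)!$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $X$ be the product of a primary Hopf surface and $\mathbb P^{n-2}$, $n\ge3$, with the product of a Gauduchon metric and the Fubini-Study metric. Then $\kappa=\frac{n-2}{(n-1)V}$. Although $X$ is not K\"ahler, there are unstable bundles with $\fD=0$. The defects of rank two bundles take every value in $[0,\infty)$.
\item Let $X$ be the blow-up at one point of a torus with trivial N\'eron-Severi group, with exceptional divisor $D$. If $\omega$ is K\"ahler and $[\omega]+t[D]$ is pulled back from the torus, then $\kappa=-(n-1)(n-1)!\,t^{-n}<0$. Thus every unstable sheaf on $X$ has positive discriminant.
\end{enumerate}
\end{remark}

Our main theorem shows that the structure found in \cite{ZZ} requires neither exact equality nor local freeness as a hypothesis.

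\begin{theorem}\label{main}
Let $(\omega,\Omega)$ be a Hodge-Riemann pair on $X$. There are constants $\varepsilon,C>0$, depending only on $(X,\omega,\Omega)$, with the following property. Let $\cE$ be a reflexive sheaf of any rank with $\fD(\cE)<\varepsilon$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sheaf $\cE$ is locally free, and every HNS filtration of $\cE$ consists of holomorphic subbundles.
\item The curvatures $F_j$ of the Hermitian-Einstein metrics on the quotients $\cQ_j$ satisfy
\begin{equation}\label{almost}
 \sum_{j=1}^l\sup_X\left|\frac{\ii}{2\pi}F_j-\Bigl(\widehat\xi_\cE+(\mu_j-\mu(\cE))\widehat\theta\Bigr)\otimes\Id_{\cQ_j}\right|^2\le C\,\fD(\cE).
\end{equation}
\end{enumerate}
A reflexive sheaf attains equality in \eqref{optimal} if and only if it is locally free and has an HNS filtration by subbundles whose quotients carry Hermitian metrics with
\begin{equation}\label{flat}
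 \frac{\ii}{2\pi}F_j=\Bigl(\widehat\xi_\cE+(\mu_j-\mu(\cE))\widehat\theta\Bigr)\otimes\Id_{\cQ_j}.
\end{equation}
If $\cE$ is only torsion-free and $\fD(\cE)<\varepsilon$, then $\cE^{**}/\cE$ is supported in codimension at least three and $\fD(\cE^{**})=\fD(\cE)$.
\end{theorem}

By Remark \ref{examples}(a), the defect can be positive and arbitrarily small, so the theorem does not reduce to its equality case. Reflexivity is needed in (i), as the ideal sheaf of a point shows when $n\geq3$. We do not determine the best value of $\varepsilon$. The main theorem of \cite{ZZ} is recovered in Remark \ref{recover}. For semistable sheaves we obtain the following.

\begin{corollary}\label{cor}
Let $\omega_0$ be an astheno-K\"ahler metric on $X$, let $\Omega=\omega_0^{n-2}/(n-2)!$, and let $\omega$ be a Gauduchon metric conformal to $\omega_0$. Every semistable torsion-free sheaf $\cE$ satisfies $\Delta_\Omega(\cE)\ge0$. If $\cE$ is also reflexive, then $\Delta_\Omega(\cE)=0$ if and only if $\cE$ is a vector bundle filtered by subbundles whose quotients $\cQ_j$ are stable, admit projectively flat Hermitian metrics, and satisfy $\xi_{\cQ_j}=\xi_\cE$.
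\end{corollary}

The passage from stable factors to an unstable sheaf through the Hodge index theorem is classical; see \cite[Section 7.3]{HL}, \cite[Section 5]{Lan}, and \cite{BL} for non-algebraic surfaces. For K\"ahler $\omega$ and $\Omega=\omega^{n-2}/(n-2)!$, inequality \eqref{optimal} follows from this argument and \cite{BS}. In that setting, local freeness under vanishing conditions on Chern numbers goes back to \cite{Sim,BS}.

In general the difficulty is that the stable factors are singular, even when $\cE$ is a bundle, while the pull-back of $\Omega$ to a resolution is degenerate. We therefore prove a Chern-Weil formula directly on $X$, for the singular Hermitian-Einstein metrics of \cite{CZ,Pan} (Proposition \ref{CW}). Its K\"ahler counterpart is in \cite{SW}. The formula also shows that these metrics have $L^2$ curvature on every compact Gauduchon manifold, which settles for smooth $X$ a question left open in \cite{Pan}.

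Theorem \ref{main} then rests on an energy gap for stable reflexive sheaves (Proposition \ref{gap}). This is related to the removable singularity theorems of Tao-Tian \cite{TT}, Smith-Uhlenbeck \cite{SU} and Chen-Wentworth \cite{CW1}. The idea of bounding the curvature by a maximum principle, without fixing a gauge, is taken from \cite{SU}. We give a direct proof with a threshold independent of the rank.

Section 2 contains the Chern-Weil formula and the proofs of Theorem \ref{thm1}, Proposition \ref{compare} and Remark \ref{examples}. Section 3 is devoted to Theorem \ref{main} and Corollary \ref{cor}.

\section{The optimal Bogomolov inequality}

We write $\Lambda=\Lambda_\omega$. For a Hermitian metric $H$ on a holomorphic bundle, let
\[
 \tau(H)=\tr(F_H^\perp\wedge F_H^\perp).
\]
On a compact manifold this form represents $4\pi^2\mathcal D$. Expand $\ii F_H^\perp=\sum_a\alpha_a\otimes e_a$ in an orthonormal basis $(e_a)$ of the self-adjoint endomorphisms. The $\alpha_a$ are real and $\tau(H)=-\sum_a\alpha_a^2$. If $\Lambda F_H^\perp=0$, it follows that
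\begin{equation}\label{pointwise}
 \tau(H)\wedge\frac{\omega^{n-2}}{(n-2)!}=|F_H^\perp|^2dV,\qquad
 \tau(H)\wedge\Omega\ge c_0|F_H^\perp|^2dV .
\end{equation}
The constant $c_0>0$ comes from \eqref{HR} and compactness, and does not depend on the rank. By definition, $\norm{F_H^\perp}_\Omega^2=\int\tau(H)\wedge\Omega$.

Next apply \eqref{HR} to $\alpha=\ii(\zeta_1\wedge\bar\zeta_1-\zeta_2\wedge\bar\zeta_2)$, where $\zeta_1,\zeta_2$ are orthonormal $(1,0)$-covectors. This shows that $\Omega$ is positive on every complex $(n-2)$-plane, so that it dominates a fixed positive multiple of $\omega^{n-2}$ on all such planes. Lelong's lower bound for the volume of analytic sets (\cite[Chapter III]{Dem}) then gives $v_0>0$ with
\begin{equation}\label{v0}
 \int_Y\Omega\ge v_0\quad\text{for every nonzero effective cycle $Y$ of codimension two.}
\end{equation}

\begin{lemma}\label{index}
The number $\kappa$ is finite and the class $\theta$ is well defined. For all $\xi\in N$,
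\begin{equation}\label{index-formula}
 q(\xi)=\kappa(\deg\xi)^2-\bigl\|\widehat\xi-(\deg\xi)\widehat\theta\bigr\|_\Omega^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega$ is Gauduchon, the operator $\ii\Lambda\ddbar$ on functions has the constants as kernel and the functions of mean zero as image. Hence $\widehat\xi$ exists, is unique, and satisfies $\Lambda\widehat\xi=\deg\xi/V$. If $\deg\xi=0$, then $\widehat\xi$ is primitive and $q(\xi)=-\norm{\widehat\xi}_\Omega^2$. So $q$ is negative definite on the finite-dimensional space $N_0=N\cap\ker(\deg)$. This proves the lemma if $N_0=N$.

Otherwise $q$ has a unique maximum point $\theta$ on the affine hyperplane $\{\deg=1\}$ of $N$, and $\theta$ is $q$-orthogonal to $N_0$. Rational multiples of classes of line bundles are dense in $N$, so $q(\theta)=\kappa$. Decomposing $\xi$ along $\mathbb R\theta\oplus N_0$ gives \eqref{index-formula}.
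\end{proof}

We use the following results of Bismut, Shen and Wei (\cite{BSW}). On a compact complex manifold, the Bott-Chern character is defined on the Grothendieck group of coherent sheaves. It extends the Chern-Weil character of bundles, commutes with derived pull-back, and satisfies $c_1(\cF)=c_1(\det\cF)$. For a holomorphic map $f:Y\to M$ of compact complex manifolds, one has $\ch(f_!\mathcal G)\operatorname{Td}(M)=f_*(\ch(\mathcal G)\operatorname{Td}(Y))$.

\begin{lemma}\label{torsion}
Let $\mathcal T$ be a coherent sheaf on a compact complex manifold $M$. Then $\ch(\mathcal T)$ is a finite sum of classes $f_*\gamma$, where $f:Y\to M$ resolves an irreducible subvariety of $\supp\mathcal T$ and $\gamma$ is a Bott-Chern class on $Y$. If $\supp\mathcal T$ has codimension at least two, then $\ch_0(\mathcal T)=\ch_1(\mathcal T)=0$. In that case $\ch_2(\mathcal T)$ is the class of the cycle formed by the codimension-two components of $\supp\mathcal T$, each counted with the generic length of $\mathcal T$.
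\end{lemma}

\begin{proof}
Filter $\mathcal T$ by powers of the ideal of its reduced support $S$. Each graded piece $\mathcal G$ is an $\cO_S$-module. Let $f$ be a resolution of $S$. In the Grothendieck group, $\mathcal G-f_!f^*\mathcal G$ is a combination of sheaves supported on a nowhere dense analytic subset of $S$. The first claim follows from the Riemann-Roch formula and induction on $\dim S$. On each component, the degree zero term of the class contributed by $f^*\mathcal G$ is the generic rank of $\mathcal G$. This gives the other claims.
\end{proof}

Since $\mathcal D(\cF)=c_1(\cF)^2/\rk\cF-2\ch_2(\cF)$, every torsion-free sheaf $\cF$ satisfies
\begin{equation}\label{hull}
 \Delta_\Omega(\cF)=\Delta_\Omega(\cF^{**})+2\int_{Y}\Omega ,
\end{equation}
where $Y$ is the codimension-two cycle of $\cF^{**}/\cF$.

Now let $\cF$ be reflexive. The set $Z$ where it is not locally free has codimension at least three. Put $X^\circ=X\setminus Z$. Choose a composition of smooth blow-ups $\pi:\widetilde X\to X$, biholomorphic over $X^\circ$, such that $\pi^{-1}(Z)$ is a normal crossing divisor and $\widetilde{\cF}=\pi^*\cF/\text{torsion}$ is locally free. We need the following case of a theorem of C.-M.~Pan. It extends \cite{LY,BS,CZ}, with estimates modelled on \cite{CGNPPW}.

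\begin{theorem}[{\cite[Theorem C]{Pan}}]\label{Pan}
Let $\cF$ be a stable reflexive sheaf on a compact Gauduchon manifold $(X,\omega)$. There are a smooth Hermitian metric $K$ on $\widetilde\cF$, a quasi-plurisubharmonic function $\varphi\le-1$ on $X$, and a smooth Hermitian metric $H$ on $\cF|_{X^\circ}$ such that
\[
 \ii\Lambda F_H=\lambda\Id,\qquad |\log(K^{-1}H)|_K\le C|\varphi|\qquad\text{on }X^\circ
\]
for some constants $\lambda$ and $C$.
\end{theorem}

We call $H$ the Hermitian-Einstein metric of $\cF$.

\begin{proposition}\label{CW}
In the situation of Theorem \ref{Pan}, $\det H$ extends to a smooth metric on $\det\cF$, and $F_H\in L^2(X)$. The form $\tau(H)$ defines a closed current on $X$, and
\begin{equation}\label{CW-formula}
 \int_{X^\circ}\tau(H)\wedge\phi=4\pi^2\int_X\mathcal D(\cF)\wedge\phi
\end{equation}
for every smooth $\ddbar$-closed $(n-2,n-2)$-form $\phi$.
\end{proposition}

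\begin{proof}
We may assume $Z\neq\varnothing$. Constants in this proof may depend on $\cF$.

\emph{Step 1: tubes around $Z$.} Let $\delta=\dist(\cdot,Z)$ and $U_\rho=\{0<\delta<\rho\}$. Fix a Hermitian metric $\eta$ on $\widetilde X$, and consider the measure $\mathfrak m=\eta\wedge\omega^{n-1}$ on $X^\circ$. Since $K$ is smooth on $\widetilde X$, we have
\[
 (1+|F_K|_\omega)\,dV\le C\,\mathfrak m\le C'\eta^n .
\]
The preimage under $\pi$ of a small ball carries a K\"ahler form comparable with $\eta$, whose direct image is a closed positive $(1,1)$-current. By Lelong's monotonicity, balls of radius $\rho$ therefore have $\mathfrak m$-measure at most $C\rho^{2n-2}$. By Lelong's lower volume bound, $U_\rho$ is covered by at most $C\rho^{-2(n-3)}$ balls of radius $2\rho$. Hence
\begin{equation}\label{tubes}
 \mathfrak m(U_\rho)\le C\rho^4,\qquad \operatorname{vol}(U_\rho)\le C\rho^6 .
\end{equation}

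Let $s$ be the trace-free part of $\log(K^{-1}H)$. The quasi-plurisubharmonic function $\pi^*\varphi$ lies in $L^p(\widetilde X)$ for all finite $p$, and so does $|s|$. H\"older's inequality with $|s|\in L^4$ and $|s|^2\in L^6$ gives
\begin{equation}\label{s-tubes}
 \int_{U_\rho}|s||F_K|\,dV\le C\rho^3,\qquad\int_{U_\rho}|s|^2dV\le C\rho^5 .
\end{equation}
Smoothing functions of $\delta$, choose cut-offs $0\le\chi_\rho\le1$ which vanish on $\{\delta\le\rho\}$, equal $1$ on $\{\delta\ge2\rho\}$, and satisfy $|\nabla^k\chi_\rho|\le C\rho^{-k}$ for $k=1,2$.

\emph{Step 2: the determinant.} Let $h$ be a smooth metric on $\det\cF$, and put $u=\log(\det H/h)$. The function $\log(\det K/h)$ has logarithmic poles on $\widetilde X$, so $u\in L^2(X)$. On $X^\circ$, the function $\ii\Lambda\ddbar u$ agrees with a function that is smooth on $X$. By \eqref{tubes}, $\rho^{-2}\int_{U_{2\rho}}|u|\,dV\le C\rho$. Testing with $\chi_\rho$ shows that the equation for $u$ holds on $X$ in the sense of distributions. Hence $u$ is smooth.

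\emph{Step 3: transgression.} We use the Bott-Chern secondary form, as in \cite{Don}. On $X^\circ$ let $H_t=Ke^{ts}$, with curvature $F_t$ and $(1,0)$-connection $\partial_t$. The metric $H_1$ is conformal to $H$, so $\tau(H_1)=\tau(H)$ and $\tr(s\Lambda F_1)=0$. We have $\frac{d}{dt}F_t=\bar\partial\partial_ts$, and $\tr F_t$ is independent of $t$. Since $s$ is $H_t$-self-adjoint, the form $P_t=\ii\tr(\partial_ts\wedge\bar\partial s)$ is semipositive. The Leibniz rule and the Bianchi identity give
\begin{align}
 \frac d{dt}\,\ii\tr(sF_t)&=P_t-\frac{\ii}2\ddbar|s|^2,\label{first}\\
 \frac d{dt}\,\tau(H_t)&=2\ii\ddbar\bigl(\ii\tr(sF_t)\bigr).\label{second}
\end{align}
Integrate \eqref{first} and insert the result in \eqref{second}. The term $\ddbar|s|^2$ is annihilated by $\ddbar$, so
\begin{equation}\label{transgression}
 \tau(H)-\tau(K)=2\ii\ddbar\Gamma,\qquad
 \Gamma=\ii\tr(sF_K)+\int_0^1(1-t)P_t\,dt .
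\end{equation}

Put $P=\int_0^1P_t\,dt\ge0$. Then $|\Gamma|\le C(|s||F_K|+\Lambda P)$, and \eqref{first} yields
\[
 \Lambda P=-\ii\tr(s\Lambda F_K)+\frac{\ii}2\Lambda\ddbar|s|^2 .
\]
Multiply this by $\chi_{\rho/2}-\chi_{2\rho}$, which is nonnegative, compactly supported in $X^\circ$, and equal to $1$ on $\{\rho\le\delta\le2\rho\}$. Integrating by parts twice and using \eqref{s-tubes}, we find
\[
 \int_{\{\rho\le\delta\le2\rho\}}\Lambda P\,dV
 \le C\int_{U_{4\rho}}\bigl(|s||F_K|+\rho^{-2}|s|^2\bigr)dV\le C\rho^3 .
\]
Summation over dyadic shells gives $\int_{U_\rho}|\Gamma|\,dV\le C\rho^3$. In particular $\Gamma\in L^1(X)$.

\emph{Step 4: removing the cut-off.} Let $\phi$ be any smooth $(n-2,n-2)$-form, and pair \eqref{transgression} with $\chi_\rho\phi$. The terms containing derivatives of $\chi_\rho$ are $O(\rho^{-2}\rho^3)$. Therefore
\begin{equation}\label{limit}
 \lim_{\rho\to0}\int_X\chi_\rho\,\tau(H)\wedge\phi
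 =\int_{\widetilde X}\tau(K)\wedge\pi^*\phi+2\int_X\Gamma\wedge\ii\ddbar\phi .
\end{equation}
Take $\phi=\omega^{n-2}$. Then \eqref{pointwise} and Fatou's lemma give $F_H^\perp\in L^2$, and Step 2 gives $F_H\in L^2$. So $\tau(H)$ is integrable, and \eqref{limit} says that $\tau(H)=\pi_*\tau(K)+2\ii\ddbar\Gamma$ as currents. This current is closed. If $\ddbar\phi=0$, its value on $\phi$ is $4\pi^2\int_{\widetilde X}\mathcal D(\widetilde\cF)\wedge\pi^*\phi$.

Finally, the derived pull-back of $\cF$ differs from $\widetilde\cF$ by sheaves supported on $\pi^{-1}(Z)$. By Lemma \ref{torsion} and the projection formula, $\pi^*\mathcal D(\cF)-\mathcal D(\widetilde\cF)$ is a sum of classes $f_*\gamma$ with $\pi(f(Y))\subset Z$. Since $\dim Z\le n-3$, we have $f^*\pi^*\phi=0$ for each of them. This proves \eqref{CW-formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Additivity of the Chern character and the relation $\sum_jr_j\xi_{\cQ_j}=r\xi_\cE$ give
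\begin{equation}\label{additive}
 \Delta_\Omega(\cE)=\sum_j\Delta_\Omega(\cQ_j)-\sum_jr_j\,q(\xi_{\cQ_j}-\xi_\cE).
\end{equation}
The class $\xi_{\cQ_j}-\xi_\cE$ lies in $N$ and has degree $\mu_j-\mu(\cE)$. So \eqref{index-formula} turns \eqref{additive} into
\begin{equation}\label{defect-sum}
 \fD(\cE)=\sum_j\Delta_\Omega(\cQ_j)+\sum_jr_j\norm{\widehat\nu_j}_\Omega^2 .
\end{equation}
Each $\cQ_j^{**}$ is stable and reflexive, so $4\pi^2\Delta_\Omega(\cQ_j^{**})=\norm{F_j^\perp}_\Omega^2$ by Proposition \ref{CW}. Together with \eqref{hull}, this proves \eqref{identity}. The terms are nonnegative by \eqref{HR}, \eqref{pointwise} and \eqref{v0}, and \eqref{optimal} follows.

For a line bundle $L$ we have
\[
 \Delta_\Omega(\cO\oplus L)=-\tfrac12q(c_1(L)),\qquad \cI(\cO\oplus L)=\tfrac12(\deg c_1(L))^2 .
\]
If an unstable sheaf exists, then some line bundle has nonzero degree. By \eqref{kappa}, no constant smaller than $\kappa$ works for all the bundles $\cO\oplus L$.
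\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
If all line bundles have degree zero, then $\kappa=0$ and $N$ contains no K\"ahler class, so there is nothing to prove. Otherwise $\Lambda\widehat\theta=1/V$, and $\widehat\theta-\omega/(nV)$ is primitive. Hence
\[
 \kappa=\int_X\widehat\theta^{\,2}\wedge\frac{\omega^{n-2}}{(n-2)!}
 =\frac{n(n-1)V}{n^2V^2}-\Bigl\|\widehat\theta-\frac\omega{nV}\Bigr\|_{L^2}^2 ,
\]
which is \eqref{kappa-formula}. If the last term vanishes, then $\omega$ is closed and $[\omega]\in N$. Conversely, if $\omega$ is closed and $[\omega]\in N$, then $[\omega]/(nV)$ has degree one, so $\kappa\ge q([\omega]/(nV))=\frac{n-1}{nV}$. In this case the K\"ahler cone meets $N$ in a nonempty open set. This set contains a rational class, so $X$ is projective by Kodaira's theorem.
\end{proof}

\begin{proof}[Proof of Remark \ref{examples}]
(a) Let $S$ be the Hopf surface, $m=n-2$ and $\omega=\omega_S+\omega_{FS}$. The binomial formula shows that all powers of $\omega$ are $\ddbar$-closed. Every line bundle on $X$ has the form $L=L_S\boxtimes\cO(k)$, and $c_1(L_S)^2=0$ because $b_2(S)=0$. Let $a$ and $b$ be the mean traces of $c_1(L_S)$ and $c_1(\cO(k))$ on the two factors. Flat line bundles on $S$ realize every real value of $a$. We compute $\deg c_1(L)=(a+b)V$ and
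\[
 q(c_1(L))=\Bigl(2ab+\frac{m-1}mb^2\Bigr)V
 =\frac{m}{(m+1)V}\bigl(\deg c_1(L)\bigr)^2-\frac{V(ma-b)^2}{m(m+1)} .
\]
Thus $\kappa=\frac m{(m+1)V}$ and $\fD(\cO\oplus L)=\frac{V(ma-b)^2}{2m(m+1)}$. The choice $b=ma\neq0$ gives an unstable bundle with zero defect.

(b) Here $N=\mathbb R[D]$, $\deg[D]=t^{n-1}/(n-1)!$ and $q([D])=-t^{n-2}/(n-2)!$.
\end{proof}

\section{Small defect and projective flatness}

Up to and including Proposition \ref{gap}, $(X,\omega)$ is an arbitrary compact Gauduchon manifold. Let $\cF$ be a stable reflexive sheaf with singular set $Z$ and Hermitian-Einstein metric $H$. We write
\[
 F=F_H^\perp,\qquad e=\int_X|F|^2dV,\qquad\delta=\dist(\cdot,Z),
\]
with $\delta=\infty$ if $Z$ is empty. The Laplace-Beltrami operator is $\Delta_g=\operatorname{div}\nabla$. In the next two lemmas all constants depend only on $(X,\omega)$.

\begin{lemma}[Monotonicity]\label{monotone}
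There are $\rho_0\in(0,1]$ and $C>0$ such that, for all $x\in X$ and $0<\rho\le\rho_0$,
\[
 \rho^{4-2n}\int_{B_\rho(x)}|F|^2dV\le Ce .
\]
\end{lemma}

\begin{proof}
This is clear for $n=2$, so let $n\ge3$. Take holomorphic coordinates $z$ centred at $x$ in which $\omega=\beta+O(|z|)$, where $\beta=\frac{\ii}2\ddbar|z|^2$. The radius of the chart and the error bound can be chosen independent of $x$. If the radius is small, $\tau(H)\wedge\beta^{n-2}$ is comparable with $|F|^2dV$, by \eqref{pointwise}. Set
\[
 \Theta(\rho)=\rho^{4-2n}\int_{|z|<\rho}\tau(H)\wedge\beta^{n-2}.
\]
By Proposition \ref{CW}, $\tau(H)$ is closed and has $L^1$ coefficients. The Lelong-Jensen formula for smooth closed forms therefore applies to it, by mollification:
\[
 \Theta(\rho)-\Theta(\sigma)=\int_{\sigma<|z|<\rho}\tau(H)\wedge\Bigl(\frac{\ii}2\ddbar\log|z|^2\Bigr)^{n-2}.
\]

After a unitary change of coordinates, a given point lies on the $z_n$-axis. There $\frac{\ii}2\ddbar\log|z|^2=|z|^{-2}\beta'$, where $\beta'=\frac{\ii}2\sum_{j<n}dz_j\wedge d\bar z_j$. A real $\beta$-primitive form $\alpha=\frac{\ii}2\sum\alpha_{j\bar k}dz_j\wedge d\bar z_k$ satisfies
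\[
 -\alpha^2\wedge(\beta')^{n-2}=2(n-2)!\Bigl(\alpha_{n\bar n}^2+\sum_{j<n}|\alpha_{j\bar n}|^2\Bigr)\frac{\beta^n}{n!}\ge0 .
\]
Each component $\alpha_a$ of $\ii F$ is $\omega$-primitive, and hence within $C|z||\alpha_a|$ of a $\beta$-primitive form. So the integrand above is at least $-C|z|^{5-2n}|F|^2dV$. It follows that $\Theta(\sigma)\le(1+C\rho)\Theta(\rho)$ whenever $\rho/2\le\sigma\le\rho$. Iterate this inequality, starting from the radius of the chart. Since $\prod_k(1+C2^{-k})$ converges, we obtain $\Theta\le Ce$.
\end{proof}

\begin{lemma}\label{regularity}
There are constants $C_1,C_2,\varepsilon_0>0$ with the following properties. The function $u=|F|^{5/4}$ satisfies
\begin{equation}\label{bochner-u}
 \Delta_gu\ge-C_1(1+|F|)\,u\qquad\text{on }\{u>0\}\subset X^\circ .
\end{equation}
If $e<\varepsilon_0$, then
\begin{equation}\label{decay}
 |F|\le C_2\sqrt e\,\min(\delta,\rho_0)^{-2}\qquad\text{on }X^\circ .
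\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the Chern connection on $\operatorname{End}\cF$, whose curvature is $\operatorname{ad}F$. We have $DF=0$ and $*F=-F\wedge\omega^{n-2}/(n-2)!$. Therefore $D^*F=\pm*(F\wedge d\omega^{n-2})/(n-2)!$, and $|DD^*F|\le C(|\nabla F|+|F|)$. The Weitzenb\"ock formula gives
\[
 |\nabla^*\nabla F|\le C(|\nabla F|+|F|+|F|^2).
\]
The constant does not depend on the rank, because $|[A,B]|\le2|A||B|$ in the Hilbert-Schmidt norm. Consequently
\begin{equation}\label{bochner}
 \tfrac12\Delta_g|F|^2\ge\tfrac78|\nabla F|^2-C(1+|F|)|F|^2 .
\end{equation}
Where $F\ne0$, we have $\Delta_gu=\frac54|F|^{-3/4}\bigl(\frac12\Delta_g|F|^2-\frac34|\nabla|F||^2\bigr)$. So \eqref{bochner-u} follows from Kato's inequality $|\nabla|F||\le|\nabla F|$.

For \eqref{decay} we use the standard point selection argument. Let $x\in X^\circ$ with $F(x)\ne0$, and let $R=\frac12\min(\delta(x),\rho_0)$. Choose $y\in\overline B_R(x)$ maximizing $(R-\dist(x,\cdot))^2|F|$. Put
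\[
 M=|F|(y),\qquad t=\tfrac12(R-\dist(x,y)),\qquad\rho=\min(t,M^{-1/2}).
\]
On $B_t(y)$ we have $|F|\le4M$, so \eqref{bochner} gives $\Delta_g|F|^2\ge-C\rho^{-2}|F|^2$ on $B_\rho(y)$. By the mean value inequality and Lemma \ref{monotone},
\[
 M^2\le C\rho^{-2n}\int_{B_\rho(y)}|F|^2dV\le C\rho^{-4}e .
\]
For small $e$ this forces $M\rho^2<1$, and so $\rho=t$. Then $R^2|F|(x)\le4t^2M\le C\sqrt e$.
\end{proof}

Set $\varepsilon_1=\min\{\varepsilon_0,(2C_1C_2)^{-2}\}$. This number depends only on $(X,\omega)$. The remaining constants in the next two lemmas may depend on $\cF$.

\begin{lemma}\label{bounded}
If $e<\varepsilon_1$ and $x_*$ is a smooth point of $Z$, then $|F|$ is bounded near $x_*$.
\end{lemma}

\begin{proof}
Near $x_*$, the set $Z$ is a submanifold of real codimension $k\ge6$. Off $Z$, the function $\delta$ is smooth there, with $|\nabla\delta|=1$ and $\Delta_g\delta=(k-1)/\delta+O(1)$. Choose a small ball $W$ around $x_*$ on which $\delta\le\min(\frac12,\rho_0)$ and $\Delta_g\delta\ge\frac{14}3\delta^{-1}$. On $W\setminus Z$ we then have
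\begin{equation}\label{powers}
 \Delta_g\delta^{-3}\le-2\delta^{-5},\qquad
 \Delta_g\delta^{-1}\le-2\delta^{-3},\qquad
 \Delta_g(1-\delta)\le-4\delta^{-1}.
\end{equation}

For $x_0\in Z\cap W$ and $b>0$, put $\varrho=\dist(\cdot,x_0)$ and $v=(\varrho^4+b)\delta^{-3}$. By \eqref{powers} and Young's inequality,
\[
 \Delta_gv\le-2\delta^{-2}v+24\varrho^3\delta^{-4}+C\varrho^2\delta^{-3}
 \le-\tfrac32\delta^{-2}v+C'\delta^{-1},
\]
with $C'$ independent of $x_0$ and $b$. Take $A=2C'$ and define
\[
 w_2=A\delta^{-1}+v,\qquad w_1=A(1-\delta)+v .
\]
Then \eqref{powers} gives $\Delta_gw_i\le-\frac32\delta^{-i}w_i$ for $i=1,2$.

We claim that, if
\begin{equation}\label{sub}
 \Delta_gu\ge-\delta^{-i}u\quad\text{on $\{u>0\}$ near $x_*$}
\end{equation}
for $i=1$ or $i=2$, then $u\le C\delta^{1-i}$ near $x_*$. Choose $R$ so that $\overline B_{2R}(x_*)\subset W$ and \eqref{sub} holds on this ball. Let $x_0\in Z\cap B_R(x_*)$, and consider $u/w_i$ on $\overline B_R(x_0)\setminus Z$. By \eqref{decay} we have $u\le C\delta^{-5/2}$. Hence $u/w_i$ tends to zero at $Z$, and it is at most $CR^{-4}$ on $\partial B_R(x_0)$. At a positive interior maximum of $u/w_i$ we would have
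\[
 \Delta_gu\le\frac u{w_i}\Delta_gw_i\le-\tfrac32\delta^{-i}u ,
\]
which contradicts \eqref{sub}. Therefore $u\le CR^{-4}w_i$ on $B_R(x_0)\setminus Z$, with $C$ independent of $b$ and $x_0$. Let $b\to0$. Given $x$ close to $x_*$, choose for $x_0$ a point of $Z$ nearest to $x$. Then $\varrho(x)=\delta(x)$ and $v(x)=\delta(x)$, and the claim follows.

By \eqref{decay} and the choice of $\varepsilon_1$, we have $C_1(1+|F|)\le\delta^{-2}$ near $x_*$. So \eqref{bochner-u} gives \eqref{sub} with $i=2$, and the claim yields $|F|\le C\delta^{-4/5}$. Hence $C_1(1+|F|)\le\delta^{-1}$ on a smaller neighbourhood. Now \eqref{sub} holds with $i=1$, so $u$ is bounded.
\end{proof}

The next statement is of a known type (compare \cite{BS}). We include a short proof.

\begin{lemma}\label{free}
Let $\cF$ be a reflexive sheaf of rank $r$ on the unit ball $B\subset\mathbb C^n$, with singular set $Z$. Suppose that $\cF|_{B\setminus Z}$ has a smooth Hermitian metric $H$ with bounded curvature, and that $\det H$ extends to a smooth metric on $\det\cF$. Then $\cF$ is free near $0$.
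\end{lemma}

\begin{proof}
For large $A$, the metric $He^{-A|z|^2}$ is Nakano semipositive and $He^{A|z|^2}$ is Griffiths seminegative. If $\sigma$ is a holomorphic section over $B\setminus Z$, then $e^{A|z|^2}|\sigma|_H^2$ is plurisubharmonic. It extends across $Z$, since $Z$ has codimension at least two. Thus
\begin{equation}\label{submean}
 \sup_{B_{1/2}\setminus Z}|\sigma|_H^2\le C\int_{B\setminus Z}|\sigma|_H^2 .
\end{equation}

We use the Ohsawa-Takegoshi theorem for bundles (\cite{Ohs}) in the following form. On a pseudoconvex domain contained in $B$, a unit vector in a fibre of a Nakano semipositive bundle extends to a holomorphic section whose $L^2$ norm is bounded in terms of $n$ alone. Given $x\in B_{1/4}\setminus Z$, choose a holomorphic function $f$ on $B$ with $f|_Z=0$ and $f(x)\neq0$. Apply the theorem on $B\setminus\{f=0\}$. The resulting sections are square integrable, so they extend across $\{f=0\}\setminus Z$. By \eqref{submean}, we obtain sections $\sigma_1,\dots,\sigma_r$ over $B\setminus Z$ which are orthonormal at $x$ and bounded on $B_{1/2}\setminus Z$, uniformly in $x$.

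In a fixed holomorphic frame of $\det\cF$, the section $\sigma_1\wedge\dots\wedge\sigma_r$ is a holomorphic function $J$, which extends to $B$. It satisfies $|J|\le C$ on $B_{1/2}$ and $|J(x)|\ge C^{-1}$, with $C$ independent of $x$. If $x$ is close enough to $0$, Cauchy's estimates give $J(0)\ne0$. So the $\sigma_i$ trivialize $\cF$ near $0$ outside $Z$. As $\cF$ is reflexive, this trivialization extends across $Z$.
\end{proof}

\begin{proposition}[Energy gap]\label{gap}
On a compact Gauduchon manifold $(X,\omega)$, there are $\varepsilon_1,C>0$ with the following property. If the Hermitian-Einstein metric of a stable reflexive sheaf $\cF$, of any rank, satisfies $\norm{F_H^\perp}_{L^2}^2<\varepsilon_1$, then $\cF$ is locally free and
\[
 \sup_X|F_H^\perp|^2\le C\norm{F_H^\perp}_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
If $Z$ is not empty, it has a smooth point $x_*$. By Proposition \ref{CW} and Lemma \ref{bounded}, $\det H$ is smooth and $F_H$ is bounded near $x_*$. Lemma \ref{free} then shows that $\cF$ is free near $x_*$, a contradiction. So $Z=\varnothing$, and the estimate is \eqref{decay}.
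\end{proof}

The last lemma is a variant of \cite[Lemma 3.6]{ZZ} in which the ambient sheaf is only reflexive.

\begin{lemma}\label{subbundles}
Let $0=\cS_0\subset\dots\subset\cS_l=\cE$ be a filtration of a reflexive sheaf with torsion-free quotients $\cQ_j$. Assume that each $\cQ_j^{**}$ is locally free, and that $\Sigma=\bigcup_j\supp(\cQ_j^{**}/\cQ_j)$ has codimension at least three. Then $\cE$ and all the $\cQ_j$ are locally free.
\end{lemma}

\begin{proof}
Each $\cS_j$ is saturated in $\cE$, and hence reflexive. Let $B$ be a coordinate ball over which all the $\cQ_j^{**}$ are trivial. By Scheja's theorem (\cite{Sch}), the codimension assumption gives $H^1(B\setminus\Sigma,\cO)=0$. Suppose inductively that $\cS_{j-1}|_B$ is free. Over $B\setminus\Sigma$ the sequence
\[
 0\to\cS_{j-1}\to\cS_j\to\cQ_j^{**}\to0
\]
is exact, and it splits by this vanishing. The resulting isomorphism $\cS_{j-1}\oplus\cQ_j^{**}\to\cS_j$ extends over $B$, because both sides are reflexive. On the first summand it is the inclusion. Thus $\cS_j|_B$ is free and $\cQ_j|_B\cong\cQ_j^{**}|_B$.
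\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $c_0$, $v_0$ and $\varepsilon_1$ as in \eqref{pointwise}, \eqref{v0} and Proposition \ref{gap}, put
\[
 \varepsilon=\min\Bigl\{\frac{c_0\varepsilon_1}{4\pi^2},\,2v_0\Bigr\}.
\]
Let $\cE$ be reflexive with $\fD(\cE)<\varepsilon$, and take any HNS filtration. Every term of \eqref{identity} is smaller than $\varepsilon$. Hence $\norm{F_j^\perp}_{L^2}^2<\varepsilon_1$, and $\cQ_j^{**}$ is locally free by Proposition \ref{gap}. Also $Y_j=0$ by \eqref{v0}, so $\cQ_j^{**}/\cQ_j$ is supported in codimension at least three. Lemma \ref{subbundles} now proves (i).

The form $\frac{\ii}{2\pi r_j}\tr F_j$ represents $\xi_{\cQ_j}$ and has constant trace, so it equals $\widehat\xi_{\cQ_j}$. The $j$-th term of \eqref{almost} is therefore
\[
 \sup_X\Bigl(\frac1{4\pi^2}|F_j^\perp|^2+r_j|\widehat\nu_j|^2\Bigr).
\]
Proposition \ref{gap} and \eqref{pointwise} give $\sup|F_j^\perp|^2\le C\norm{F_j^\perp}_\Omega^2$. Since $N_0$ has finite dimension, we also have $\sup|\widehat\nu_j|^2\le C\norm{\widehat\nu_j}_\Omega^2$. Summing over $j$ and using \eqref{identity} proves (ii).

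If $\fD(\cE)=0$, then (i) and (ii) give \eqref{flat}. Conversely, \eqref{flat} implies $\Delta_\Omega(\cQ_j)=0$ and $\nu_j=0$, so $\fD(\cE)=0$ by \eqref{defect-sum}.

Finally let $\cE$ be torsion-free. The sheaves $\cE$ and $\cE^{**}$ have the same Harder-Narasimhan type. By \eqref{hull}, $\fD(\cE)=\fD(\cE^{**})+2\int_Y\Omega$, where $Y$ is the codimension-two cycle of $\cE^{**}/\cE$. Since $\fD(\cE^{**})\ge0$, the assumption $\fD(\cE)<\varepsilon$ forces $Y=0$.
\end{proof}

\begin{remark}\label{recover}
Let $\Omega=\omega^{n-2}/(n-2)!$, and let $\cE$ be a reflexive sheaf attaining equality in \eqref{ZZ}. This means that
\[
 \fD(\cE)+\Bigl(\frac{n-1}{nV}-\kappa\Bigr)\cI(\cE)=0,
\]
so both nonnegative terms vanish, and \eqref{flat} holds. Applying \eqref{defect-sum} to each Harder-Narasimhan quotient shows that its discriminant is zero. If $\cE$ is unstable, then $\widehat\theta=\omega/(nV)$ by \eqref{kappa-formula}. In that case $\omega$ is K\"ahler, and $(\mu_1-\mu_l)[\omega]/(nV)=\xi_{\cQ_1}-\xi_{\cQ_l}$ is rational. These are the conclusions of \cite[Theorem 1.3]{ZZ}, now for reflexive sheaves.
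\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Conformal metrics have the same primitive forms, so $(\omega,\Omega)$ is a Hodge-Riemann pair. For semistable $\cE$ we have $\fD(\cE)=\Delta_\Omega(\cE)$, which is nonnegative by Theorem \ref{thm1}. If it vanishes and $\cE$ is reflexive, Theorem \ref{main} gives a filtration by subbundles whose stable quotients satisfy $\frac{\ii}{2\pi}F_j=\widehat\xi_\cE\otimes\Id$. Conversely, for a filtration as in the statement, every term on the right of \eqref{additive} is zero.
\end{proof}

\end{document}
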